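\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\biboptions{sort&compress}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Problem}

\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\Lsc}{\operatorname{Lsc}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\Down}{\mathord{\Downarrow}}
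\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}

\journal{Preprint}

\begin{document}

\begin{frontmatter}

\title{A Cuntz semigroup characterization of compact C-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact metrizable space. We prove that the semigroup
$\Lsc(X,S)$ of lower semicontinuous functions is a Cu-semigroup for every
countably based Cu-semigroup $S$ exactly when $X$ has Haver's property~C.
This decides whether finite-dimensionality is needed in a theorem of Antoine,
Perera and Santiago: it cannot be dropped, and property~C is its optimal
replacement. One semigroup tests all spaces, namely the Cuntz semigroup of an
explicit separable unital type~I $C^*$-algebra of stable rank two. No separable
algebra of stable rank one can play this role. The same method shows that the
Hausdorff spaces whose function spaces into all domains are continuous are the
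compact C-spaces.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The Cuntz semigroup $\Cu(A)$ of a $C^*$-algebra $A$ is an ordered monoid in
which every element is approximated by elements way below it. Coward, Elliott
and Ivanescu abstracted this structure in the notion of a Cu-semigroup
\cite{CEI2008}; see \cite{APT2018,GardellaPerera} for the theory and
\cite{Keimel2017} for its relation to continuous domains. For a compact space
$X$, an element of $\Cu(C(X,A))$ determines a lower semicontinuous function
from $X$ to $\Cu(A)$. The monoids $\Lsc(X,S)$ of such functions are therefore
the natural models for Cuntz semigroups of function algebras. To use them as
models, one must first know that they are Cu-semigroups.

Antoine, Perera and Santiago proved that $\Lsc(X,S)$ is a Cu-semigroup when $S$
is countably based and $X$ is a \emph{finite-dimensional} compact metrizable
space \cite[Section~5]{APS2011}. The problem we address is whether the
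dimension hypothesis can be removed, at least when $S$ is the Cuntz semigroup
of a separable $C^*$-algebra. Vilalta removed it for $S=\N\cup\{\infty\}$
\cite{Vilalta2023}. To our knowledge the general case has remained open, with
no counterexample and no necessary condition on $X$.
Theorem~\ref{thm:main} gives a complete answer. For compact metrizable $X$,
\[
 X\text{ is a C-space}
 \quad\Longleftrightarrow\quad
 \Lsc(X,S)\text{ is a Cu-semigroup for every countably based }S.
\]
Here C-spaces are those of infinite-dimensional topology
\cite{Haver1974,AddisGresham1978}. They include all countable-dimensional
compacta, but not the Hilbert cube.

The test semigroup can be fixed in advance, and it can be taken from a
$C^*$-algebra. We construct a separable unital type~I $C^*$-algebra $A_P$ such
that, for every compact metrizable $X$,
\[
 X\text{ is a C-space}
 \quad\Longleftrightarrow\quad
 \Lsc(X,\Cu(A_P))\text{ is a Cu-semigroup}.
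\]
The algebra $A_P$ has stable rank two. Theorem~\ref{thm:sharp} shows that this
value is the least possible.

In domain theory the corresponding question is for which classes of spaces $X$
and domains $E$ all the function spaces $[X\to E]$ are continuous
\cite{LawsonXu2003}. Liu and Liang determined the pointed targets that work for
all core-compact sources \cite{LiuLiang1996}. Chen recently showed that the
domains that work as sources for all targets are the RB-domains
\cite{Chen2026}. Theorem~\ref{thm:domains} determines the Hausdorff spaces that
do so.

Our method comes from \cite{Chen2026}. Chen encodes an approximation problem
as a map $Q$ into an algebraic test domain, and places above $Q$ a directed
family of constant maps with finite principal ideals. Anything way below $Q$
then has finite image, and taking maxima solves the approximation problem. A
related construction is due to Shen, Ho, Xi and Zhao \cite{ShenEtAl2026}; see
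also \cite{HeEtAl2026}. We encode a sequence of open covers in this way, and we
use Fredholm indices to reproduce the test domain inside a Cuntz semigroup. Our
use of property~C in the positive direction is modelled on Uspenskij's
selection theorem \cite{Uspenskij1998}.

\section{Preliminaries}\label{sec:preliminaries}

Our references for domains are \cite{AbramskyJung1994,GierzEtAl2003}. Spaces
and directed sets are nonempty, and $0\in\N$. A \emph{domain} is a continuous
dcpo, always given its Scott topology. We put $\Up e=\{s:e\ll s\}$ and
$\Down e=\{s:s\ll e\}$. In a domain the relation $\ll$ interpolates, the sets
$\Up e$ form a base of open sets, and principal ideals $\down e$ are closed.
An element $e$ is compact if $e\ll e$, and then $\up e$ is open. For a space
$X$ and a domain $E$, the continuous maps $X\to E$ form a dcpo $[X\to E]$ with
pointwise order and pointwise directed suprema. The ideals of a poset $P$ form
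an algebraic domain $\Idl(P)$.

In a positively ordered commutative monoid, $s\ll t$ is defined using
increasing sequences in place of directed sets.

\begin{definition}[\cite{CEI2008,APT2018}]
A \emph{Cu-semigroup} is a positively ordered commutative monoid $S$ with the
following properties.
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item Increasing sequences have suprema.
\item Every element is the supremum of a sequence $s_0\ll s_1\ll\cdots$.
\item If $s'\ll s$ and $t'\ll t$, then $s'+t'\ll s+t$.
\item $\sup_n(s_n+t_n)=\sup_ns_n+\sup_nt_n$ for increasing sequences.
\end{enumerate}
It is \emph{countably based} if there is a countable set $B\subseteq S$ such
that, whenever $s'\ll s$, some $b\in B$ satisfies $s'\leq b\ll s$.
\end{definition}

A countably based Cu-semigroup is a domain, and its two way-below relations
agree. Indeed, if $D$ is directed, then
$\{b\in B:b\ll d\text{ for some }d\in D\}$ is countable and directed. It thus
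has a cofinal increasing sequence, whose supremum is the supremum of $D$. Both
assertions follow from this and (O2). A map $f:X\to S$ is \emph{lower
semicontinuous} if every set $\{x:s\ll f(x)\}$ is open. Hence $\Lsc(X,S)$ is
$[X\to S]$ with pointwise addition.

Let $\K$ be the algebra of compact operators on $\ell^2(\N)$. The elements of
$\Cu(A)$ are the Cuntz classes $[b]$ of positive elements $b\in A\otimes\K$.
The stable rank of $A$ is written $\sr(A)$. We rely on the following known
facts.

\begin{proposition}\label{prop:facts}
Let $A$ be a $C^*$-algebra.
\begin{enumerate}
\item $\Cu(A)$ is a Cu-semigroup, in which $[b]=\sup_n[(b-1/n)_+]$. It is
countably based if $A$ is separable. A $*$-homomorphism induces an additive
monotone map of Cuntz semigroups, and rank identifies $\Cu(\mathbb C)$ with
$\N\cup\{\infty\}$ \cite{CEI2008,APS2011}.
\item Let $p,q\in A\otimes\K$ be projections. Then $[p]$ is compact, and every
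$s\geq[p]$ has the form $[p]+s'$. Moreover, $[p]\leq[q]$ if and only if $p$ is
Murray--von Neumann equivalent to a subprojection of $q$
\cite{APT2018,GardellaPerera}.
\item If $A$ is separable and $\sr(A)=1$, then any two elements of $\Cu(A)$
have an infimum \cite[Section~3]{APRT2022}.
\item For a closed ideal $I$ one has $\sr(A)\leq\max\{\sr(I),\sr(A/I)+1\}$.
AF-algebras, and the algebras $C(Y)$ with $Y$ compact metrizable and
$\dim Y\leq1$, have stable rank one \cite{Rieffel1983}.
\end{enumerate}
\end{proposition}

\begin{definition}[\cite{Haver1974,AddisGresham1978}]
Let $(\mathcal U_n)_{n\in\N}$ be a sequence of open covers of $X$. A
\emph{C-refinement} of it is a sequence $(\mathcal V_n)$ of possibly empty
families of open sets such that the members of each $\mathcal V_n$ are pairwise
disjoint, each lies in a member of $\mathcal U_n$, and $\bigcup_n\mathcal V_n$
covers $X$. The space $X$ is a \emph{C-space}, or has \emph{property~C}, if
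every sequence of open covers has a C-refinement.
\end{definition}

For compact $X$ it suffices to consider finite covers. This notion is unrelated
to the c-spaces of domain theory. A compact metrizable space that is a
countable union of finite-dimensional subspaces is a C-space, and so is Pol's
compactum \cite{Pol1981}, which is not such a union. Strongly
infinite-dimensional compacta are not C-spaces. See
\cite[Chapter~6]{Engelking1995} for these results.

\section{Function-space characterization of C-spaces}\label{sec:main}

We first show that property~C yields finite-valued approximations of maps into
any domain. We then build a test domain for which the converse holds, and
finally we realize the test in a Cuntz semigroup. Unless stated otherwise, $X$
is a compact Hausdorff space and $E$ is a domain.

\subsection{Finite approximation}

Let $f\in[X\to E]$. A \emph{requirement} for $f$ is a pair $(K,e)$, where
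$K\subseteq X$ is closed and $e\ll f(x)$ for all $x\in K$. For
$g\in[X\to E]$, write $g\prec f$ if there are finitely many requirements
$(K_i,e_i)$ for $f$ such that the sets $K_i$ cover $X$ and $g\leq e_i$ on
$K_i$. We say that these requirements \emph{witness} $g\prec f$. Clearly
$g\prec f$ implies $g\leq f$.

\begin{lemma}\label{lem:prec}
Suppose that $g\prec f\leq\sup\mathcal G$, where
$\mathcal G\subseteq[X\to E]$ is directed. Then $g\prec g'$ for some
$g'\in\mathcal G$. In particular, $g\prec f$ implies $g\ll f$.
\end{lemma}

\begin{proof}
Let $(K_i,e_i)$ witness $g\prec f$. For $x\in K_i$, interpolation gives
$g'\in\mathcal G$ with $e_i\ll g'(x)$. Thus the open sets
$(g')^{-1}(\Up e_i)$, for $g'\in\mathcal G$, form a directed cover of the
compact set $K_i$, and one of them contains $K_i$. There are finitely many
indices $i$, so one $g'$ works for all of them. The same pairs then witness
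$g\prec g'$.
\end{proof}

\begin{lemma}\label{lem:refine}
For every finite set $\mathcal R$ of requirements for $f$, there is a finite
set $\mathcal R'$ of requirements for $f$ such that
\begin{enumerate}
\item the interiors of the sets $K'$ with $(K',e')\in\mathcal R'$ cover $X$;
\item if $(K,e)\in\mathcal R$, $(K',e')\in\mathcal R'$ and
$K\cap K'\neq\varnothing$, then $e\leq e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in X$. Since $\Down f(x)$ is directed, there is $e_x\ll f(x)$ above
every $e$ for which $(K,e)\in\mathcal R$ and $x\in K$. By regularity, $x$ has a
closed neighbourhood $K_x$ inside the open set
\[
 f^{-1}(\Up e_x)\setminus\bigcup\{K:(K,e)\in\mathcal R,\ x\notin K\}.
\]
The requirement $(K_x,e_x)$ satisfies (ii). Finitely many of the interiors of
the sets $K_x$ cover $X$, and the corresponding pairs form $\mathcal R'$.
\end{proof}

\begin{proposition}\label{prop:approx}
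Assume that $X$ is a C-space or that $E$ has binary infima. Let
$f\in[X\to E]$, and let $\mathcal R$ be a finite set of requirements for $f$.
Then there is $g\in[X\to E]$ with finite image such that $g\prec f$ and
$g\geq e$ on $K$ for all $(K,e)\in\mathcal R$. Consequently, $[X\to E]$ is
continuous.
\end{proposition}

\begin{proof}
Suppose first that $X$ is a C-space. Recursively, let $\mathcal R_n$ be
obtained by applying Lemma~\ref{lem:refine} to
$\mathcal R\cup\bigcup_{m<n}\mathcal R_m$. Let $\mathcal U_n$ be the open cover
by the interiors of the sets occurring in $\mathcal R_n$, and let
$(\mathcal V_n)$ be a C-refinement. By compactness, $X$ is covered by finitely
many distinct sets $V_1,\dots,V_r$ with $V_i\in\mathcal V_{n_i}$. Choose
$(K_i,e_i)\in\mathcal R_{n_i}$ with $V_i\subseteq K_i$.

If $i\neq j$ and $V_i$ meets $V_j$, then $n_i\neq n_j$. If, say, $n_i<n_j$,
then $e_i\leq e_j$ by the choice of $\mathcal R_{n_j}$. Hence
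$\{e_i:x\in V_i\}$ is a nonempty finite chain for each $x$, and we may define
\[
 g(x)=\max\{e_i:x\in V_i\}.
\]
For an upper set $O\subseteq E$ we have $g^{-1}(O)=\bigcup\{V_i:e_i\in O\}$, so
$g$ is continuous. The closed sets $K_i\cap g^{-1}(\down e_i)$ cover $X$, and
together with the elements $e_i$ they witness $g\prec f$. If
$(K,e)\in\mathcal R$ and $x\in K\cap V_i$, then $e\leq e_i\leq g(x)$.

Suppose next that $E$ has binary infima. Take $\mathcal R'$ from
Lemma~\ref{lem:refine} and put
\[
 g(x)=\inf\{e':(K',e')\in\mathcal R',\ x\in K'\}.
\]
Each $x$ has a neighbourhood that meets only those $K'$ which contain $x$. On
this neighbourhood $g\geq g(x)$, so $g$ is continuous. The set $\mathcal R'$
witnesses $g\prec f$, and Lemma~\ref{lem:refine}(ii) gives the lower bounds.

It remains to deduce continuity. The set $\{g:g\prec f\}$ is nonempty. It is
directed, as we see by applying the first assertion to the witnesses of two of
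its members. Its supremum is $f$, because $(\{x\},e)$ is a requirement whenever
$e\ll f(x)$. By Lemma~\ref{lem:prec}, its members are way below $f$.
\end{proof}

\begin{corollary}\label{cor:cu}
Let $X$ be compact and metrizable, and let $S$ be a countably based
Cu-semigroup. If $X$ is a C-space or $S$ has binary infima, then $\Lsc(X,S)$ is
a Cu-semigroup whose way-below relation is $\prec$.
\end{corollary}

\begin{proof}
Let $f_1,f_2\in\Lsc(X,S)$ and $s\ll f_1(x)+f_2(x)$. By (O2) and (O4), there are
$s_i\ll f_i(x)$ with $s\leq s_1+s_2$. By (O3), $s\ll f_1(y)+f_2(y)$ for all $y$
near $x$. So $\Lsc(X,S)$ is closed under addition. It is positively ordered,
and (O1) and (O4) hold pointwise.

Fix $f\in\Lsc(X,S)$, a countable basis $B$ of $S$, and a countable base of $X$.
List as $(K_n,b_n)_{n\in\N}$ all requirements for $f$ in which $K_n$ is the
closure of a basic open set and $b_n\in B$. Proposition~\ref{prop:approx} gives
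an increasing sequence of maps $g_n\prec f$ with $g_n\geq b_n$ on $K_n$. If
$b\in B$ and $b\ll f(x)$, then $b=b_n$ and $x\in K_n$ for some $n$. Hence
$\sup_ng_n=f$. By Lemma~\ref{lem:prec}, we may pass to a subsequence with
$g_n\prec g_{n+1}$. This proves (O2). If $g\ll f$, then $g\leq g_n\prec f$ for
some $n$, so $g\prec f$. Thus $\ll$ and $\prec$ coincide.

Finally, if $(K_i,s_i)$ witness $g_1\prec f_1$ and $(L_j,t_j)$ witness
$g_2\prec f_2$, then the pairs $(K_i\cap L_j,s_i+t_j)$ witness
$g_1+g_2\prec f_1+f_2$. This is (O3).
\end{proof}

\subsection{The algebraic test domain}

Let $P$ be the set of finite subsets of $\N\times\N$. For $F\neq\varnothing$,
let $h(F)$ be the largest first coordinate occurring in $F$, and put
$h(\varnothing)=-1$. Order $P$ by
\[
 F<G\quad\Longleftrightarrow\quad F\subseteq G\ \text{ and }\ h(F)<h(G).
\]
This poset is countable, its least element is $\varnothing$, and its principal
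ideals are finite. It is directed, since $F\cup G\cup\{(n,k)\}$ lies above $F$
and $G$ whenever $n>h(F),h(G)$. The next definition isolates the property of a
target that our test will use.

\begin{definition}\label{def:rigid}
An order embedding $P\to E$, $F\mapsto c_F$, is \emph{rigid} if the following
holds whenever $c_\varnothing\leq s\leq c_M$ for some $M\in P$: the element $s$
is compact, and the set $\{F\in P:s\leq c_F\}$ has a least element
$\lambda(s)$.
\end{definition}

In particular, each $c_F$ is compact. The embedding $F\mapsto\down F$ of $P$
into $\Idl(P)$ is rigid, because an ideal contained in $\down M$ is finite and
so has a greatest element.

Fix a rigid embedding $P\to E$ and a sequence $(\mathcal U_n)$ of finite open
covers of $X$. Write $\mathcal U_n=\{U_{n,k}:k\in\N\}$, with repetitions, and
put
\[
 U_F=\bigcap_{(n,k)\in F}U_{n,k},\qquad U_\varnothing=X.
\]
For each $x$ the set $\{F:x\in U_F\}$ is directed. Indeed, in the upper bound
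$F\cup G\cup\{(n,k)\}$ above, we can choose $k$ so that $x\in U_{n,k}$. Define
\begin{equation}\label{eq:Q}
 Q:X\to E,\qquad Q(x)=\sup\{c_F:x\in U_F\}.
\end{equation}
For a Scott-open set $O$ we have $Q^{-1}(O)=\bigcup\{U_F:c_F\in O\}$. Hence $Q$
is continuous.

\begin{proposition}\label{prop:extract}
Suppose that $Q$ is the supremum of a directed set
$\mathcal G\subseteq[X\to E]$, and that each $g\in\mathcal G$ lies below a
constant map with value $c_M$ for some $M\in P$. Then $(\mathcal U_n)$ has a
C-refinement.
\end{proposition}

\begin{proof}
For $g\in\mathcal G$, let $W_g=\bigcup_{F\neq\varnothing}g^{-1}(\up c_F)$.
These sets are open and form a directed family. Given $x$, choose $k$ with
$x\in U_{0,k}$ and let $F=\{(0,k)\}$. The compact element $c_F$ lies below
$Q(x)$, and hence below $g(x)$ for some $g\in\mathcal G$. So the sets $W_g$
cover $X$, and $W_g=X$ for one $g$. Choose $M$ with $g\leq c_M$. Then
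$c_\varnothing\leq g(x)\leq c_M$ for all $x$, and we can define
\[
 d:X\to\down M,\qquad d(x)=\lambda(g(x)).
\]
This map has three properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d(x)\neq\varnothing$. Indeed, $c_F\leq g(x)\leq c_{d(x)}$ for some
$F\neq\varnothing$, and so $F\leq d(x)$.
\item Each set $\{x:d(x)\leq F\}$ is closed, since it equals
$g^{-1}(\down c_F)$.
\item $x\in U_{d(x)}$. Indeed, $g(x)$ is compact and lies below $Q(x)$, so
$g(x)\leq c_F$ for some $F$ with $x\in U_F$. Then $d(x)\subseteq F$, and
$U_F\subseteq U_{d(x)}$.
\end{enumerate}

Put $Y_n=\{x:h(d(x))\leq n\}$. Then $Y_{-1}=\varnothing$ by (a), and
$Y_{h(M)}=X$. We choose the families $\mathcal V_n$ recursively so that
$\mathcal V_0\cup\dots\cup\mathcal V_n$ covers $Y_n$. Let $O\supseteq Y_{n-1}$
be the union of the open sets chosen before stage $n$. For each of the finitely
many $F\leq M$ with $h(F)=n$, put
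\[
 C_F=\{x:d(x)\leq F\}\setminus O.
\]
This set is closed by (b). If $d(x)<F$, then $x\in Y_{n-1}\subseteq O$.
Therefore $C_F=d^{-1}(F)\setminus O$, so the sets $C_F$ are pairwise disjoint
and cover $Y_n\setminus O$. Choose $k_F$ with $(n,k_F)\in F$. By (c),
$C_F\subseteq U_{n,k_F}$. Since $X$ is normal, there are pairwise disjoint open
sets $V_F$ with $C_F\subseteq V_F\subseteq U_{n,k_F}$. Let $\mathcal V_n$
consist of these sets. After stage $h(M)$ the space $X$ is covered.
\end{proof}

\begin{corollary}\label{cor:test}
Let $E$ admit a rigid embedding of $P$. Then $X$ is a C-space in each of the
following cases:
\begin{enumerate}
\item $[X\to E]$ is continuous;
\item $E$ is a countably based Cu-semigroup and $\Lsc(X,E)$ satisfies
\textup{(O2)}.
\end{enumerate}
\end{corollary}

\begin{proof}
Given a sequence of finite open covers, form the map $Q$. Since $P$ is
countable and directed, it has a cofinal sequence $M_0\leq M_1\leq\cdots$. The
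constant maps with values $c_{M_n}$ form an increasing sequence whose supremum
lies above $Q$. So every $g\ll Q$, in either sense of $\ll$, lies below one of
them. Apply Proposition~\ref{prop:extract}, with $\mathcal G=\Down Q$ in case
(i) and with the sequence provided by (O2) in case (ii).
\end{proof}

\begin{theorem}\label{thm:domains}
A Hausdorff space $X$ is a compact C-space if and only if $[X\to E]$ is
continuous for every domain $E$. If $X$ is known to be compact, it suffices to
test the countably based algebraic domain $\Idl(P)$.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:approx} and Corollary~\ref{cor:test}, we only
need to show that continuity of all the function spaces implies compactness.
Let $\mathcal U$ be an open cover of $X$, and let $E$ be the algebraic domain
of nonempty subsets of $\mathcal U$. The map
$f(x)=\{U\in\mathcal U:x\in U\}$ is continuous. Choose $g\ll f$. The constant
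maps with finite values form a directed family with supremum above $f$. Hence
there is a finite $\mathcal M\subseteq\mathcal U$ such that
$\varnothing\neq g(x)\subseteq\mathcal M\cap f(x)$ for all $x$. Thus
$\mathcal M$ covers $X$.
\end{proof}

\subsection{A test $C^*$-algebra}

To embed $P$ rigidly in a Cuntz semigroup, we attach a copy of the compact
operators to each relation $F<G$. We then form an extension of Toeplitz type in
which transitivity is implemented by partial isometries. Let
\[
 J=\{(F,G)\in P\times P:F<G\},\qquad R=\{(F,G)\in J:F\neq\varnothing\}.
\]
For $j\in J$, let $H_j=\bigoplus_{\tau\in R}H_{j,\tau}$, where each
$H_{j,\tau}$ is a copy of $\ell^2(\N)$. Let
\[
 I=\bigoplus_{j\in J}\K(H_j)\ \subseteq\ \prod_{j\in J}B(H_j)
\]
be the $c_0$-direct sum, which is an ideal of the product. Write $v$ for the
unilateral shift. For $\tau=(F,G)\in R$, define a partial isometry $u_\tau$ in
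the product by letting it act on $H_{j,\sigma}$ as
\[
 \begin{cases}
  v,&\text{if }\sigma=\tau\text{ and }j\in\{(\varnothing,F),(F,G)\},\\
  v^*,&\text{if }\sigma=\tau\text{ and }j=(\varnothing,G),\\
  1,&\text{otherwise.}
 \end{cases}
\]
Let $A_P$ be the $C^*$-algebra generated by $1$, $I$ and all the $u_\tau$.

Denote by $\Z^{(J)}$ the free abelian group with basis $\delta_{F,G}$ for
$(F,G)\in J$, and by $\N^{(J)}$ its coordinatewise positive cone. A projection
in $I\otimes\K$ is determined up to equivalence by its \emph{rank vector}
$t\in\N^{(J)}$. This identifies $K_0(I)$ with $\Z^{(J)}$. We write $[t]$ for
the class of such a projection in $\Cu(A_P)$, so that $[t+t']=[t]+[t']$. For
$\tau=(F,G)$, the projections $1-u_\tau^*u_\tau$ and $1-u_\tau u_\tau^*$ belong
to $I$, with respective rank vectors
\begin{equation}\label{eq:defect}
 \delta_{\varnothing,G}
 \qquad\text{and}\qquad
 \delta_{\varnothing,F}+\delta_{F,G}.
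\end{equation}
Let $\Z^{(P)}$ be the free abelian group with basis $(\varepsilon_F)_{F\in P}$,
and define
\[
 \partial:\Z^{(J)}\to\Z^{(P)},\qquad
 \partial\delta_{F,G}=\varepsilon_G-\varepsilon_F.
\]

\begin{lemma}\label{lem:algebra}
The algebra $A_P$ is separable, unital and of type~I. The quotient $A_P/I$ is
commutative, and $\sr(A_P)\leq2$. The map $\partial$ vanishes on the kernel of
$K_0(I)\to K_0(A_P)$.
\end{lemma}

\begin{proof}
Separability holds because $J$ is countable. The image $\bar u_\tau$ of
$u_\tau$ in $A_P/I$ is unitary. Its spectrum is the whole circle $\mathbb T$,
since this is the essential spectrum of $v$. Hence $\bar u_\tau-1$ generates a
copy of $C_0(\mathbb T\setminus\{1\})$. For distinct $\tau$ the operators
$u_\tau-1$ are supported on orthogonal reducing subspaces, so these copies are
mutually orthogonal. Therefore $A_P/I$ is the unitization of
$\bigoplus_{\tau\in R}C_0(\mathbb T\setminus\{1\})$. Its spectrum is the
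one-point compactification of countably many disjoint lines, which has
dimension one. Both $I$ and $A_P/I$ are of type~I, and hence so is $A_P$. Since
$I$ is an AF-algebra, Proposition~\ref{prop:facts}(iv) gives $\sr(A_P)\leq2$.

The description of the quotient shows that the classes of the $\bar u_\tau$
generate $K_1(A_P/I)$. The kernel of $K_0(I)\to K_0(A_P)$ is the image of the
index map, and this map sends the class of $\bar u_\tau$ to the class of
$1-u_\tau^*u_\tau$ minus that of $1-u_\tau u_\tau^*$ \cite[Chapter~9]{RLL2000}.
By \eqref{eq:defect}, the kernel is generated by the elements
$\delta_{\varnothing,G}-\delta_{\varnothing,F}-\delta_{F,G}$. Each of these is
annihilated by $\partial$.
\end{proof}

Define compact elements of $\Cu(A_P)$ by
\[
 c_\varnothing=[1],\qquad
 c_F=[1]+[\delta_{\varnothing,F}]\quad(F\neq\varnothing).
\]
For a partial isometry $u$ we have $[u^*u]=[uu^*]$, and therefore
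\[
 [1]+[1-uu^*]=[u^*u]+[1-u^*u]+[1-uu^*]=[1]+[1-u^*u].
\]
Applying this to $u_{(F,G)}$ and using \eqref{eq:defect}, we obtain
\begin{equation}\label{eq:step}
 c_F+[\delta_{F,G}]=c_G\qquad(F<G).
\end{equation}
For $F=\varnothing$ this is the definition of $c_G$.

A \emph{path to $G$} is a vector
$z=\delta_{F_0,F_1}+\dots+\delta_{F_{m-1},F_m}$ with
$\varnothing=F_0<\dots<F_m=G$. The only path to $\varnothing$ is $0$. Since
$\down G$ is finite, there are finitely many paths to $G$.

\begin{lemma}\label{lem:paths}
Let $t\in\N^{(J)}$ and $G\in P$. Then $[1]+[t]\leq c_G$ if and only if
$t\leq z$ for some path $z$ to $G$.
\end{lemma}

\begin{proof}
If $z$ is a path to $G$, then $[1]+[z]=c_G$ by \eqref{eq:step} and induction.
This gives one implication.

Conversely, let $[1]+[t]\leq c_G$. Let $k$ be a projection with rank vector
$t$. Let $l$ be a projection with rank vector $\delta_{\varnothing,G}$, or
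$l=0$ if $G=\varnothing$. By Proposition~\ref{prop:facts}(ii), there is a
projection $w\in A_P\otimes\K$ such that $1\oplus k\oplus w$ is Murray--von
Neumann equivalent to $1\oplus l$. Evaluating ranks at the characters of the
commutative algebra $A_P/I$ shows that $w$ vanishes at all of them. So
$w\in I\otimes\K$. Let $t'$ be its rank vector and put $z=t+t'$. The
projections $k\oplus w$ and $l$ have the same class in $K_0(A_P)$. By
Lemma~\ref{lem:algebra},
\[
 \partial z=\varepsilon_G-\varepsilon_\varnothing .
\]

We show that any $z\in\N^{(J)}$ satisfying this equation is a path to $G$, by
induction on $h(G)$. Suppose that $G=\varnothing$ and $z\neq0$. Choose $G'$
maximal among the upper endpoints of the pairs in the support of $z$. Then
$\varepsilon_{G'}$ has positive coefficient in $\partial z=0$, which is
impossible. So $z=0$ in this case. If $G\neq\varnothing$, then $\varepsilon_G$
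has positive coefficient in $\partial z$, so $\delta_{F,G}\leq z$ for some
$F<G$. Now $\partial(z-\delta_{F,G})=\varepsilon_F-\varepsilon_\varnothing$. By
induction $z-\delta_{F,G}$ is a path to $F$, and hence $z$ is a path to $G$.
\end{proof}

\begin{proposition}\label{prop:rigid}
The map $F\mapsto c_F$ is a rigid embedding of $P$ into $\Cu(A_P)$.
\end{proposition}

\begin{proof}
The map is monotone by \eqref{eq:step}. If $F\neq\varnothing$ and
$c_F\leq c_G$, then Lemma~\ref{lem:paths} shows that some path to $G$ passes
through $F$, so $F\leq G$. Thus the map is an order embedding.

Let $[1]\leq s\leq c_M$. By Proposition~\ref{prop:facts}(ii), $s=[1]+[b]$ for
some positive $b\in A_P\otimes\K$. At every character of $A_P/I$, both $[1]$
and $c_M$ have rank one. So $b$ vanishes at all these characters, and
$b\in I\otimes\K$. This algebra is a $c_0$-sum of algebras of compact
operators. Hence $(b-1/n)_+$ has finite spectrum and is Cuntz equivalent to its
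support projection. The rank vectors $t_n$ of these projections increase with
$n$, and $[b]=\sup_n[t_n]$. Since $[1]+[t_n]\leq c_M$, each $t_n$ lies below
one of the finitely many paths to $M$. The sequence $(t_n)$ is therefore
eventually constant, with value $t$, say. Thus $s=[1]+[t]$ is the class of a
projection, and so it is compact.

If $t=0$, then $\lambda(s)=\varnothing$ has the required property. Otherwise
the pairs in the support of $t$ lie on a path to $M$, so their upper endpoints
have a greatest element $F$. The part of this path that ends at $F$ still
dominates $t$, which gives $s\leq c_F$. If $s\leq c_G$, then by
Lemma~\ref{lem:paths} some path to $G$ dominates $t$. That path passes through
$F$, so $F\leq G$. Hence we may take $\lambda(s)=F$.
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent for a compact metrizable space $X$:
\begin{enumerate}
\item $X$ is a C-space;
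\item $\Lsc(X,S)$ is a Cu-semigroup for every countably based Cu-semigroup $S$;
\item $\Lsc(X,\Cu(A))$ is a Cu-semigroup for every separable $C^*$-algebra $A$;
\item $\Lsc(X,\Cu(A_P))$ satisfies \textup{(O2)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor:cu} gives (i)$\Rightarrow$(ii), and
Proposition~\ref{prop:facts}(i) gives (ii)$\Rightarrow$(iii). Since $A_P$ is
separable, (iii) implies (iv). Finally, (iv)$\Rightarrow$(i) follows from
Proposition~\ref{prop:rigid} and Corollary~\ref{cor:test}(ii).
\end{proof}

In particular, the theorem of Antoine, Perera and Santiago extends to all
countable-dimensional compacta and to Pol's compactum. It fails for every
strongly infinite-dimensional compactum.

\section{Function spaces over the Hilbert cube}\label{sec:cube}

For the Hilbert cube, the function that cannot be approximated can be written
down explicitly. We do this first, and then show that the stable rank of the
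test algebra cannot be lowered.

\subsection{Failure of the approximation axiom}

Let $X=[0,1]^{\N}$, with a compatible metric $\rho$, and consider the covers
\[
 \mathcal U_n=\bigl\{\{x:x_n<1\},\ \{x:x_n>0\}\bigr\}\qquad(n\in\N).
\]
Let $Q:X\to\Cu(A_P)$ be the map \eqref{eq:Q} associated with these covers and
with the embedding of Proposition~\ref{prop:rigid}.

\begin{proposition}\label{prop:cube}
The function $Q$ is not the supremum of any increasing sequence of elements way
below it in $\Lsc([0,1]^{\N},\Cu(A_P))$.
\end{proposition}

\begin{proof}
Suppose that it is. As in the proof of Corollary~\ref{cor:test}, the sequence
$(\mathcal U_n)$ then has a C-refinement $(\mathcal V_n)$. We recall the
classical reason why this is impossible. By compactness,
$\mathcal V_0\cup\dots\cup\mathcal V_N$ covers $X$ for some $N$. Let $V_n^-$ be
the union of the members of $\mathcal V_n$ contained in $\{x:x_n<1\}$, and let
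$V_n^+$ be the union of the others. These open sets are disjoint, and
$V_n^+\subseteq\{x:x_n>0\}$. Put
\[
 \phi_n(x)=\rho(x,X\setminus V_n^+)-\rho(x,X\setminus V_n^-).
\]
Then $\phi_n\leq0$ where $x_n=0$, and $\phi_n\geq0$ where $x_n=1$. Also,
$\phi_n$ has no zero in $V_n^-\cup V_n^+$. The Poincar\'e--Miranda theorem,
applied on the face $[0,1]^{N+1}\times\{0\}\times\{0\}\times\cdots$, gives a
common zero of $\phi_0,\dots,\phi_N$. This point is not covered, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:sharp}
If $A$ is a separable $C^*$-algebra of stable rank one, then $\Lsc(X,\Cu(A))$
is a Cu-semigroup for every compact metrizable space $X$. The separable unital
type~I algebra $A_P$ has stable rank two, and $\Lsc([0,1]^{\N},\Cu(A_P))$ is
not a Cu-semigroup.
\end{theorem}

\begin{proof}
The first assertion combines Proposition~\ref{prop:facts}(iii) with
Corollary~\ref{cor:cu}. The last one follows from Proposition~\ref{prop:cube}.
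Together they show that $\sr(A_P)\neq1$, so $\sr(A_P)=2$ by
Lemma~\ref{lem:algebra}.
\end{proof}

\begin{remark}
Cuntz semigroups of $C^*$-algebras satisfy further axioms besides (O1)--(O4),
such as those known as (O5) and (O6) \cite{APT2018}. Our test semigroup comes
from a $C^*$-algebra. Consequently, imposing on $S$ any axioms that hold in all
Cuntz semigroups of separable $C^*$-algebras leaves Theorem~\ref{thm:main}
unchanged.
\end{remark}

The proof of rigidity depends on the ideal $I$ and on the index map. We do not
know the answers to the following two questions.

\begin{question}
Is there a separable $C^*$-algebra $A$, either simple or commutative, for which
$\Lsc([0,1]^{\N},\Cu(A))$ is not a Cu-semigroup?
\end{question}

\begin{question}
Is $\Lsc(X,\Cu(A))$ a Cu-semigroup for every compact metrizable $X$ when $A$ is
separable and absorbs the Jiang--Su algebra?
\end{question}

\begin{thebibliography}{99}

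\bibitem{AbramskyJung1994}
S. Abramsky, A. Jung, Domain theory, in: Handbook of Logic in Computer Science,
vol.~3, Oxford University Press, 1994, pp.~1--168.

\bibitem{AddisGresham1978}
D.F. Addis, J.H. Gresham, A class of infinite-dimensional spaces. Part~I:
Dimension theory and Alexandroff's problem, Fund. Math. 101 (1978) 195--205.

\bibitem{APRT2022}
R. Antoine, F. Perera, L. Robert, H. Thiel, $C^*$-algebras of stable rank one
and their Cuntz semigroups, Duke Math. J. 171 (2022) 33--99.

\bibitem{APS2011}
R. Antoine, F. Perera, L. Santiago, Pullbacks, $C(X)$-algebras, and their Cuntz
semigroup, J. Funct. Anal. 260 (2011) 2844--2880.

\bibitem{APT2018}
R. Antoine, F. Perera, H. Thiel, Tensor products and regularity properties of
Cuntz semigroups, Mem. Amer. Math. Soc. 251 (2018), no.~1199.

\bibitem{Chen2026}
Y. Chen, A function space characterization of RB-domains, arXiv preprint,
September 2026.

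\bibitem{CEI2008}
K.T. Coward, G.A. Elliott, C. Ivanescu, The Cuntz semigroup as an invariant for
$C^*$-algebras, J. Reine Angew. Math. 623 (2008) 161--193.

\bibitem{Engelking1995}
R. Engelking, Theory of Dimensions, Finite and Infinite, Heldermann, 1995.

\bibitem{GardellaPerera}
E. Gardella, F. Perera, The modern theory of Cuntz semigroups of
$C^*$-algebras, arXiv:2212.02290.

\bibitem{GierzEtAl2003}
G. Gierz, K.H. Hofmann, K. Keimel, J.D. Lawson, M. Mislove, D.S. Scott,
Continuous Lattices and Domains, Cambridge University Press, 2003.

\bibitem{Haver1974}
W.E. Haver, A covering property for metric spaces, in: Topology Conference,
Lecture Notes in Math., vol.~375, Springer, 1974, pp.~108--113.

\bibitem{HeEtAl2026}
H. He, Q. Li, C. Zhou, X. Zhou, Meet-continuity of Scott function spaces,
arXiv:2611.36785.

\bibitem{Keimel2017}
K. Keimel, The Cuntz semigroup and domain theory, Soft Comput. 21 (2017)
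2485--2502.

\bibitem{LawsonXu2003}
J.D. Lawson, L. Xu, When does the class $[\mathcal A\to\mathcal B]$ consist of
continuous domains?, Topology Appl. 130 (2003) 91--97.

\bibitem{LiuLiang1996}
Y.-M. Liu, J.-H. Liang, Solutions to two problems of J.D. Lawson and
M. Mislove, Topology Appl. 69 (1996) 153--164.

\bibitem{Pol1981}
R. Pol, A weakly infinite-dimensional compactum which is not
countable-dimensional, Proc. Amer. Math. Soc. 82 (1981) 634--636.

\bibitem{Rieffel1983}
M.A. Rieffel, Dimension and stable rank in the $K$-theory of $C^*$-algebras,
Proc. London Math. Soc. (3) 46 (1983) 301--333.

\bibitem{RLL2000}
M. R{\o}rdam, F. Larsen, N.J. Laustsen, An Introduction to $K$-Theory for
$C^*$-Algebras, Cambridge University Press, 2000.

\bibitem{ShenEtAl2026}
C. Shen, W.K. Ho, X. Xi, D. Zhao, Scott function spaces under one-sided FS
assumptions: counterexamples, positive results, and new directions,
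arXiv:2607.25832.

\bibitem{Uspenskij1998}
V.V. Uspenskij, A selection theorem for C-spaces, Topology Appl. 85 (1998)
351--374.

\bibitem{Vilalta2023}
E. Vilalta, The Cuntz semigroup of unital commutative AI-algebras, Canad. J.
Math. 75 (2023) 1831--1868.

\end{thebibliography}

\end{document}
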